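\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\R}{{\cal R}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\title{\Large Order Reduction and Recurrence for Pure Patterns of Every Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
Carlson's Order Reduction Theorem and Second Recurrence Theorem for $\leq_2$ concern patterns of order two. We extend them to every finite order, both for structures defined by coverings and, in a modified form, for the structures $\R_n$ defined by elementarity. We also give a recursion for the two quantities his theorem leaves open: the number of intervals and the length of the last one.}

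\bigskip

Fix an integer $n\geq2$. The structure $\R_n=(ORD,\leq,\leq_1,\ldots,\leq_n)$ is defined recursively so that $x\leq_k y$ exactly when its restriction to $x$ is a $\Sigma_k$-elementary substructure of its restriction to $y$.

Carlson [\ref{I},\,\ref{II}] studied order two through structures $\R_2^\rho$ defined by coverings, as in [\ref{C09}]. For an epsilon number $\alpha>\rho$, he divides the $\alpha$th component of $\leq_1$ into intervals $J_\xi$ $(\xi<\theta_2)$. He identifies a collapsed form of $J_\xi$ with an initial segment of $\R_2^\alpha$ and computes its length (Theorems 3.3 and 4.4 of [\ref{II}]). The last length involves an unspecified $\gamma<\alpha$, and $\theta_2$ is not computed. For $\R_2$ itself, explicit arithmetical descriptions are given in [\ref{CW}] and [\ref{W21}]. The only earlier analysis at a higher order known to us is that of an initial segment of $\R_3$ in [\ref{W20}].

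We treat $\R_n$ together with structures $\R_n^\rho$ which extend Carlson's definition by coverings to order $n$. The next three results hold for both. In them, $\kappa$ is the least element of the component, and $\R[\kappa]$ is defined like $\R$ but with a predicate for the multiples of $\kappa$.

The {\it Order Reduction Theorem} makes $J_\xi$, apart from its first point, a translate of an initial segment of $\R[\kappa]$. It applies to every $\leq_2$-minimal ordinal which has a proper $\leq_2$-successor.

The {\it Second Recurrence Theorem for $\leq_2$} gives the length of $J_{\omega^\eta}$, unless it is the last interval, as the $\eta$th multiple of $\kappa$ at which a new property holds in $\R[\kappa]$. For $\R_n$ the properties are the $\Sigma_2$ sentences.

The {\it Stopping Theorem} determines the last interval, and with it $\theta_2$, by recursion on $\kappa$.

For $\R_n^\rho$ we also recover Carlson's collapse and his formula for the lengths, unchanged, for every $n$. We have not proved these two sharper forms for $\R_n$. The equivalence of the two definitions at order two, announced in [\ref{I}], is neither used nor proved here, and no such equivalence is claimed for $n\geq3$.

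Section \ref{s1} gives the definitions. Section \ref{s2} treats small intervals. Sections \ref{s3} and \ref{s4} prove order reduction and the collapse. Sections \ref{s5} and \ref{s6} compute the lengths. Section \ref{s7} exhibits an obstruction to treating $\leq_3$ like $\leq_2$.

\section{Preliminaries}\label{s1}

We work in {\sf ZFC}. The restriction of $\R$ to the ordinals below $y$ is $\R|y$, and $\leq_0$ means $\leq$. An ordinal counts among its own $\leq_k$-successors and predecessors unless we say {\it proper}. References to $\leq_3$ are to be ignored if $n=2$.

Assume $\rho_0$ is additively indecomposable. The intervals $[\rho_0\delta,\rho_0\delta+\rho_0)$ are {\it blocks}. The simplest {\it base} consists of $ORD$ with its order, the relation of lying in the same block, and a predicate for each remainder modulo $\rho_0$. Its {\it period} is $\rho_0$. If $\kappa$ is additively indecomposable and exceeds the period of a base, adjoining a predicate $D_\kappa$ for the multiples of $\kappa$ gives a base of period $\kappa$. Adding a multiple of the period on the left embeds a base in itself.

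\begin{dfn}\rm
A base is expanded to a structure $\R$ by relations $\leq_1,\ldots,\leq_n$ in one of two ways.

{\bf The elementary case.} Here $\rho_0=1$, and $x\leq_k y$ iff $\R|x\preceq_{\Sigma_k}\R|y$. A {\it copy} of a finite set is an embedding of it.

{\bf The covering case.} A {\it copy} of a finite set is an increasing map which preserves all relations, though not necessarily their negations.

A {\it configuration over} a finite set $X$ is a finite ordered structure $C$ with initial segment $X$, in which each point has one remainder and each $z\in C\setminus X$ has a {\it mark} $m(z)\geq0$. A {\it realization below $y$} is a copy $h:C\to y$ which fixes $X$ and satisfies $h(z)\leq_{m(z)}y$ for $z\in C\setminus X$. We call $C$ {\it cofinal below $y$} if realizations put $C\setminus X$ arbitrarily high below $y$.

By recursion on $y$ and then on $k$, let $x<_k y$ iff $x<y$ and the following hold.
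\begin{itemize}
\item[$(\downarrow_k)$] For finite $X\subseteq x$ and $Y\subseteq[x,y)$ there is a copy $h:X\cup Y\to x$ fixing $X$ such that $h(z)\leq_j x$ whenever $z\in Y$, $j<k$ and $z\leq_j y$.
\item[$(\uparrow_k)$] If $k\geq2$, every configuration over a finite subset of $x$ with marks at most $k-2$ which is cofinal below $x$ is cofinal below $y$.
\end{itemize}
\end{dfn}

The simplest base gives $\R_n$ in the first case and $\R_n^{\rho_0}$ in the second. For $n=2$ the latter has the same relations as Carlson's structure. Indeed, on a set containing the start of each block it meets, our copies are his coverings. Moreover, the realizations of a configuration have finitely many isomorphism types after the starts of their blocks are added, so one type is cofinal if the configuration is.

Statements apply to both cases unless one is named. A copy {\it over} $X$ is one fixing $X$. The structure defined after adjoining $D_\kappa$ is $\R[\kappa]$.

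\begin{lem}\label{basic}
\begin{enumerate}
\item Each $\leq_k$ is a partial order contained in $\leq_{k-1}$. If $x\leq y\leq z$, $x\leq_k z$ and $y\leq_{k-1}z$, then $x\leq_k y$.
\item The $\leq_1$-successors of $x$ form a closed interval, and its $\leq_2$-successors form a closed class.
\item $x\leq_1 y$ iff $x\leq y$ and every finite $Z\subseteq y$ has a copy in $x$ over $Z\cap x$. If $x<_1y$, then $x$ is a limit multiple of $\rho_0$.
\item Assume $x<_2y$, $X\subseteq x$ and $X<Y$, with $X,Y$ finite. If copies of $X\cup Y$ over $X$ put $Y$ arbitrarily high below $x$, the same holds for $y$.
\item If $x<_k y$ and $k\in\{2,3\}$, then $(\downarrow_k)$ holds and the proper $\leq_{k-1}$-predecessors of $x$ are cofinal in $x$.
\end{enumerate}
\end{lem}
\pf
In the elementary case, part 1 and the equivalence in part 3 are standard. Part 2 holds because a $\Sigma_2$ formula true at a limit is true at all sufficiently large smaller ordinals. Part 4 is the transfer of a $\Pi_2$ formula.

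If $x<_2y$, then $x$ and $y$ are limits, and $z\leq_1y$ is expressed in $\R|y$ by $\forall w\geq z\,(z\leq_1w)$. This gives part 5 for $k=2$. If $x<_3y$, the $\Pi_3$ statement that $\leq_1$-predecessors are cofinal passes from $x$ to $y$. Hence any $z<_2y$ has $\leq_2$-successors cofinal in $y$. Reflecting this $\Pi_2$ property and using part 2 gives $(\downarrow_3)$.

In the covering case, only parts 1 and 2 require an argument. Prove part 1 by induction on $k$. For $x<y<z$ as there, $(\downarrow_k)$ passes from $(x,z)$ to $(x,y)$ by transitivity of the lower relations. For $(\uparrow_k)$, realize the configuration between $y$ and $z$ and apply $(\downarrow_{k-1})$ to $(y,z)$. For transitivity, compose the two reflections in each clause. For part 2, each instance of $(\downarrow_1)$, $(\downarrow_2)$ or $(\uparrow_2)$ at a limit $y$ of successors $y'$ follows from an instance at a large $y'$.

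In either case, enlarging the fixed set makes reflected points arbitrarily high below $x$. This gives the cofinality in part 5. If $x<_1y$, reflecting $x$ over the start of its block shows that $x$ is itself that start. Reflecting it arbitrarily high then finishes part 3.
\qed

Points of the first block $[0,\rho_0)$ take part in no relation $<_k$. So, in the covering case, a copy remains a copy when redefined to be the identity on that block. We call this {\it resetting}.

\section{Small Intervals}\label{s2}

Let $\R$ have period $\rho$. At order two, incompressible sets and the recurrence of small intervals were introduced in [\ref{I}]. We prove the versions needed here.

\begin{lem}\label{trans}
Assume $u$ is a multiple of $\rho$. Either let $\R'=\R$ and $D=\emptyset$, or let $\R'=\R[\kappa]$ and $D=D_\kappa$. Suppose that for $0<z<\lambda$:
\begin{itemize}
\item no $p<u$ satisfies $p\leq_2u+z$;
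\item $u\leq_2u+z$ iff $z\in D$, and $u\not\leq_3u+z$.
\end{itemize}
Then $u+x\leq_k u+y$ iff $x\leq_k'y$, for $0<x\leq y\leq\lambda$ and all $k$.
\end{lem}
\pf
Use induction on $y$ and then on $k$, and assume $x<y$. Either side implies $x\leq_1'z$ for all $z\in[x,y)$, so assume this. Translation identifies $\R'|y$ with $[u,u+y)$, with two exceptions: $D$ is expressed by $u\leq_2u+z$, and $u$ may have proper $\leq_1$-successors whereas $0$ has none.

{\bf Case 1.} The elementary case.

The structure $\R'|y$ is interpreted without quantifiers in $\R|(u+y)$ from the parameter $u$, and likewise for $x$. This gives the forward implication.

For the converse, let $T$ consist of those $z$ with $z+1<y$ for which $u+z$ is the largest $\leq_1$-successor of some $p\leq u$. Among the $\leq_1$-predecessors of $u$, the largest successor is a nonincreasing function of $p$. Hence $T$ is finite. Also $T\subseteq x$, by our assumption on $x$.

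An atomic relation between $p<u$ and $u+z$ depends only on $p$ and the position of $z$ relative to $T\cup\{0\}$. The same parameters define the relation $u\leq_1u+z$. Induction on formulas, as in [\ref{FV}], now expresses any $\Sigma_k$ formula in $\bar p<u$ and $u+\bar z$ as a finite disjunction of conditions
\[
\bar p\in S\ \text{ and }\ \psi(\bar z).
\]
Here $S$ is a set of tuples from $u$, and $\psi$ is $\Sigma_k$ in $\R'$ with parameters from $T\cup\{0\}$. The same disjunction serves for the restrictions at $x$ and at $y$. The converse follows.

{\bf Case 2.} The covering case.

Marks correspond by the induction hypothesis. In $(\downarrow_k)$, include $u$, respectively $0$, in the fixed set. A reflecting map then translates in either direction. Preserving $D$ amounts to preserving $\leq_2$ from $u$, and a relation $\leq_1$ from a fixed point survives when its other point moves down.

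Assume $(\downarrow_k)$ holds on both sides and $k\geq 2$. If a configuration cofinal below $u+x$ requires $p\leq_1z$, with $p\leq u$ fixed and $z$ not fixed, then $p\leq_1u+x\leq_1u+y$. Such requirements can therefore be dropped. The only other possible relation from $p\leq u$ to such a $z$, besides order, is $u\leq_2z$, which translates to $D$. So the two versions of $(\uparrow_k)$ are equivalent.
\qed

The components of $\leq_1$ are closed intervals $I_\gamma$ $(\gamma<\theta_1)$, with least elements $\kappa_\gamma$. The last may be unbounded. An {\it end} is the largest element of a component. Thus $t$ is an end iff no $p\leq t$ satisfies $p\leq_1t+1$.

\begin{lem}\label{ends}
\begin{enumerate}
\item The least multiple of $\rho$ above an end is an end.
\item If $u$ is an end divisible by $\rho$, then $z\mapsto u+z$ is an isomorphism of $\R$ with $[u,\infty)$.
\item For every end $t$ there is a finite $Z_t\subseteq[0,t]$, containing $0$ and $t$, all of whose copies $h$ satisfy $h(t)\geq t$.
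\end{enumerate}
\end{lem}
\pf
Let $u$ be the least multiple above the end $t$. If $p<_1u+1$, then $p>t$, and reflecting $u$ gives a multiple of $\rho$ in $(t,u)$. This proves part 1. Part 2 follows from Lemma \ref{trans}.

Prove part 3 by induction, starting with $Z_0=\{0\}$. Let $[r,t]$ be a component with $r>0$. If $\rho_0$ does not divide $r$, then $r=t$. Its block contains an end $t'<t$, and $Z_{t'}\cup\{t\}$ works because blocks and remainders are preserved.

Otherwise, since $r\not\leq_1t+1$, choose finite $X\subseteq r$ and $Y\subseteq[r,t]$ such that $X\cup Y$ has no copy in $r$ over $X$. We may assume $0\in X$ and $r,t\in Y$. Let $t'<r$ be the end of the component of $\max X$, and put $Z_t=Z_{t'}\cup Y$.

Suppose a copy has $h(t)<t$. Since $r\leq_1t$, we may assume $h(t)<r$. Then $h[Y]\subseteq(t',r)$, because $h(t')\geq t'$. Only the order links $X$ with $Y$ or with $h[Y]$. So we have a copy of $X\cup Y$ in $r$ over $X$, a contradiction.
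\qed

Call $\kappa$ {\it principal} if it is $\leq_1$-minimal, additively indecomposable and greater than $\rho$. Ends divisible by $\rho$ are then cofinal in $\kappa$. Hence each finite subset of $\kappa$ has isomorphic copies arbitrarily high below $\kappa$.

If $\alpha$ is additively indecomposable and $\rho<\alpha<\theta_1$, then $\kappa_\alpha$ is principal. Indeed, by part 1 the ends $u=\max I_\beta$ divisible by $\rho$, with $\beta<\alpha$, are cofinal in $\kappa_\alpha$. Part 2 gives $u+\kappa_\alpha=\kappa_{\beta+\alpha}=\kappa_\alpha$ for each of them.

Assume $\kappa$ is principal. From now on $\R'=\R[\kappa]$, with relations $\leq'_k$. The intervals $(u,u+\kappa)$, for $u$ a multiple of $\kappa$, are the {\it small intervals}.

\begin{lem}\label{small}
Assume $u$ is a multiple of $\kappa$.
\begin{enumerate}
\item No $p\leq u$ is $\leq_2$-below a point of $(u,u+\kappa)$, and translation by $u$ preserves and reflects each $\leq_k$ on $(0,\kappa]$. In particular, no point of $(u,u+\kappa)$ is $\leq_1$-below $u+\kappa$.
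\item The same holds in $\R'$, where in addition $u+\kappa$ has no proper $\leq'_2$-predecessor. The relations $\leq_k$ and $\leq_k'$ agree on $[0,\kappa]$.
\end{enumerate}
\end{lem}
\pf
For part 1, use induction on $u$. Suppose $z\in(0,\kappa)$ is least such that $p\leq_2u+z$ for some $p\leq u$. By Lemma \ref{trans}, $(u,u+z)\cong(0,z)$. Choose an end $t\in[z,\kappa)$. By induction, $Z_t$ has copies arbitrarily high below $u$, and hence below $p$. Lemma \ref{basic}(4) gives a copy in $(u,u+z)$, and thus one in $z$. This contradicts the choice of $Z_t$. The rest follows from Lemma \ref{trans}.

For part 2, suppose $p\leq u$ and $p<'_2y\in(u,u+\kappa]$. Reflecting $u$ shows that $D_\kappa$ is cofinal in $p$. It is then cofinal in $y$, which is false. Now apply Lemma \ref{trans} twice: within $\R'$ at $u$, and between $\R$ and $\R'$ at $0$.
\qed

Consequently, each finite subset of $\kappa$ has isomorphic copies in $\R$ which lie in small intervals arbitrarily high below any positive multiple of $\kappa$.

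Henceforth we adjoin $D_\kappa$ only when $\kappa$ is principal. By Lemmas \ref{basic}(3) and \ref{small}(2), all our structures then satisfy:
\begin{itemize}
\item[$(*)$] Every $\leq_1$-predecessor of a multiple of the period is a multiple of the period.
\end{itemize}

\section{The Order Reduction Theorem}\label{s3}

A {\it node} is a $\leq_2$-minimal positive multiple of $\kappa$.

\begin{lem}\label{node}
Assume $\nu$ is a node and $z\geq\nu$.
\begin{enumerate}
\item If $\nu\leq_1z$, then no $p<\nu$ satisfies $p\leq_2z$.
\item If every finite subset of $[\nu,z)$ has a copy in $\kappa$, then $\nu\leq_1z$.
\end{enumerate}
\end{lem}
\pf
Part 1 follows from Lemma \ref{basic}(1). For part 2, assume inductively that $\nu\leq_1y$ for all $y\in[\nu,z)$. Take finite $X\subseteq\nu$ and $Y\subseteq[\nu,z)$. For $p\in X$ and $y\in Y$ we have $p\not\leq_2y$, and $p\leq_1y$ iff $p\leq_1\nu$. By Lemma \ref{basic}(2), the same is true of all sufficiently large $y<\nu$. So a copy of $Y$ high below $\nu$ gives a copy of $X\cup Y$ over $X$.
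\qed

\begin{dfn}\rm
A node $\nu$ is a {\it $\kappa$-root} if, whenever $\nu\leq_1z$, every finite subset of $[\nu,z)$ has a copy in $\kappa$. Let $J(\nu)$ consist of those $z$ such that $\nu\leq_1z$ and $(\nu,z]$ contains no node. Its order type, possibly $\infty$, is $\ell(\nu)$.
\end{dfn}

Suppose $\nu$ is a $\kappa$-root, $\nu\leq_1z$ and $z\notin J(\nu)$. Then $\nu^+=\nu+\ell(\nu)$ is a node, and $\nu^+\leq_1z$ by Lemma \ref{node}(2).

\begin{thm}\label{ort}{\bf (Order Reduction Theorem)}
\begin{enumerate}
\item The $\leq_2$-successors of a $\kappa$-root $\nu$ are exactly the multiples of $\kappa$ in $J(\nu)$.
\item For such $\nu$, for $0<x\leq y\leq\ell(\nu)$ and for $k=1,\ldots,n$,
\[
\nu+x\leq_k\nu+y\quad\Longleftrightarrow\quad x\leq_k'y.
\]
\item Assume $\nu$ is any $\leq_2$-minimal multiple of $\rho$ which has a least proper $\leq_2$-successor $\nu+\sigma$. Then $\sigma$ is principal and $\nu$ is a $\sigma$-root.
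\end{enumerate}
\end{thm}
\pf
A $\leq_2$-successor of $\nu$ is a multiple of $\kappa$ by Lemma \ref{small}. It lies in $J(\nu)$ by Lemma \ref{node}(1) applied to $\nu^+$. Conversely, let $p$ be the least $\leq_2$-predecessor of a multiple of $\kappa$ in $J(\nu)$. Then $p\geq\nu$ by Lemma \ref{node}(1), and $p$ is a node by Lemma \ref{small}. Hence $p=\nu$.

By Lemma \ref{basic}(5), $\nu$ has no proper $\leq_3$-successor. So part 2 follows from part 1 and Lemma \ref{trans}.

For part 3, no $p<\nu$ is $\leq_2$-below a point of $(\nu,\nu+\sigma)$. Lemma \ref{trans} gives $(0,\sigma]\cong(\nu,\nu+\sigma]$. The ordinal $\sigma$ is $\leq_1$-minimal, since $x<_1\sigma$ would imply $\nu<_2\nu+x$. Reflecting below $\nu$ and applying Lemma \ref{basic}(4), we obtain:
\begin{itemize}
\item[$(\dagger)$] If $\nu\leq_1z$, every finite subset of $[\nu,z)$ has copies arbitrarily high below $\sigma$.
\end{itemize}
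Applied to $\{\nu\}$, this shows that $\sigma$ is a limit multiple of $\rho$. Hence ends $u$ divisible by $\rho$ are cofinal in $\sigma$.

For such $u$, write $\sigma=u+\sigma'$. If $\sigma'<\sigma$, choose an end $t\in[\sigma',\sigma)$. The set $\rho+Z_t\subseteq(0,\sigma)$ is isomorphic to $Z_t$. By $(\dagger)$ it has a copy in $(u,\sigma)$, and so one in $\sigma'$, a contradiction. Thus $\sigma$ is principal.

Finally, $\sigma$ divides $\nu+\sigma$, so it divides $\nu$ by Lemma \ref{small}. By $(\dagger)$, $\nu$ is a $\sigma$-root.
\qed

\begin{cor}
In $\R_n$ or $\R_n^\rho$, assume $\nu$ has finitely many $\leq_2$-predecessors. Then its $\leq_2$-successors form an arithmetic progression $\{\nu+\sigma\delta:\delta<\delta_0\}$, where $\delta_0\leq\infty$.
\end{cor}
\pf
We prove this for multiples of the period in all our structures, by induction on the number of predecessors. We may assume $\nu$ has a proper $\leq_2$-successor. By $(*)$ and part 3, its least $\leq_2$-predecessor $a$ is a $\kappa$-root for some principal $\kappa$. If $a=\nu$, use part 1. Otherwise $\nu=a+x$, where $x$ is a multiple of $\kappa$ with one fewer $\leq_2$-predecessor in $\R[\kappa]$. The $\leq_2$-successors of $\nu$ lie in $J(a)$, so part 2 completes the induction.
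\qed

\section{Collapsing Small Intervals}\label{s4}

In this section $\R=\R_n^\rho$ and $\kappa=\kappa_\alpha$, where $\alpha$ is additively indecomposable and $\rho<\alpha<\theta_1$. For $\gamma<\alpha$ and $\chi\in I_\gamma$, put
\[
\iota(\alpha\delta+\gamma)=\kappa\delta+\kappa_\gamma,\qquad
\varphi(\kappa\delta+\chi)=\alpha\delta+\gamma,\qquad t_\gamma=\max I_\gamma .
\]
The two claims below adapt Lemma 3.2 of [\ref{II}]. Write $\leq^\alpha_k$ for the relations of $\R_n^\alpha$.

\begin{thm}\label{collapse}
For all $x\leq y$ and all $k$, \ $x\leq_k^\alpha y$ iff $\iota(x)\leq_k'\iota(y)$.
\end{thm}
\pf
Use induction on $y$ and then on $k$. The following facts come from Lemmas \ref{basic} and \ref{small}.
\begin{itemize}
\item If $z<^\alpha_1z'$, then $\alpha$ divides $z$. If $z<^\alpha_2z'$, it also divides $z'$.
\item $\iota\varphi(w)\leq_1'w$. If $w\notin D_\kappa$ and $w\leq'_1w'$, then $\varphi(w)=\varphi(w')$. If $w\in D_\kappa$ and $w\leq_2'w'$, then $w'\in D_\kappa$.
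\end{itemize}
So we may assume $x<y$ and that $x$ is a positive multiple of $\alpha$. Call a subset of $\R_n^\alpha$ {\it closed} if it contains $\alpha\delta$ whenever it contains $\alpha\delta+\gamma$ with $\gamma<\alpha$. Use $\kappa$ in the same way for subsets of $\R'$.

\medskip
{\bf Claim 1.} Assume $W\subseteq\iota(y)$ is finite and closed, and $g$ is a copy of $\varphi[W]$ in $y$. Then $g^\uparrow(\kappa\delta+\chi)=\iota g(\alpha\delta)+\chi$ is a copy of $W$, and $\varphi g^\uparrow=g\varphi$.

The equation and the preservation of the base are immediate. Suppose $w<'_jw'$. If $w\notin D_\kappa$, both points lie in one small interval and are merely translated. Otherwise $w\leq'_j\iota\varphi(w')$. Two uses of the induction hypothesis give $g^\uparrow(w)\leq'_j\iota g\varphi(w')$. The last point is $\leq_1'$-below $g^\uparrow(w')$, and equals it if $j\geq2$.

\medskip
For finite closed $Z\subseteq y$, let $Z^*$ be the union of the sets $\kappa\delta+Z_{t_\gamma}$ over all $\alpha\delta+\gamma\in Z$.

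{\bf Claim 2.} If $h$ is a copy of $Z^*$ in $\iota(y)$, then $h^\downarrow(\alpha\delta+\gamma)=\varphi h(\kappa\delta)+\gamma$ is a copy of $Z$, and $h^\downarrow(\alpha\delta+\gamma)\leq\varphi h(\kappa\delta+t_\gamma)$.

We have $h(\kappa\delta+t_\gamma)\geq h(\kappa\delta)+t_\gamma$, since otherwise translation gives a copy of $Z_{t_\gamma}$ in $t_\gamma$. This proves the inequality. The base is preserved, and so are relations between multiples of $\alpha$, by induction.

The remaining relations have the form $p<^\alpha_1z=\alpha\delta+\gamma$. For these, $\iota(p)\leq_1'\kappa\delta+t_\gamma$, so $h\iota(p)\leq_1'h(\kappa\delta+t_\gamma)$. It follows that $h\iota(p)\leq_1'h(\kappa\delta)+\kappa_\gamma=\iota h^\downarrow(z)$. Now use the induction hypothesis.

\medskip
For $1\leq j<k$, the proper $\leq_j$-predecessors of $x$ and $y$ are multiples of $\alpha$. By induction, they correspond under $\iota$ to those of $\iota(x)$ and $\iota(y)$. Thus both operations respect marks. Applied to closed sets, the claims show that $(\downarrow_k)$ holds on one side iff it holds on the other.

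Assume it holds and $k\geq2$. Then $x$ is a limit multiple of $\alpha$, and so is $y$ if $(\uparrow_k)$ holds on either side. We may take fixed sets to be closed. The {\it full configuration} of a finite set records all its relations and its largest marks up to $k-2$.

Suppose $(\uparrow_k)$ holds in $\R'$, and $C$ is cofinal below $x$ over $X$. Let $Z$ range over the closures of high realizations of $C$. The sets $Z^*$ have only finitely many full configurations over $X^*$. Fix a $Z$ whose $Z^*$ has one that occurs cofinally below $\iota(x)$. That configuration is cofinal below $\iota(y)$. Claim 2 makes $C$ cofinal below $y$.

Conversely, suppose $(\uparrow_k)$ holds in $\R_n^\alpha$, and $C$ is cofinal below $\iota(x)$ over $X$. Let $W$ range over the closures of high realizations. Pass to a cofinal family in which the sets $\varphi[W]$ have the same full configuration over $\varphi[X]$, except for the values of nonzero remainders.

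Any set of $r$-tuples of ordinals has finitely many coordinatewise minimal elements. So some $W_0$ in the family has remainders in $\varphi[W_0]$ no larger than the corresponding ones in cofinally many members. Lowering nonzero remainders preserves the relations $p\leq^\alpha_1z$, and no other $<^\alpha_j$ involves such points $z$. Hence the full configuration of $\varphi[W_0]$ is cofinal below $x$, and therefore below $y$. Claim 1 makes $C$ cofinal below $\iota(y)$.
\qed

Combining this with Theorem \ref{ort} gives Carlson's statement at every order.

\begin{cor}
If $\nu$ is a $\kappa$-root, $1\leq x\leq y$ and $\iota(y)\leq\ell(\nu)$, then for $k=1,\ldots,n$,
\[
x\leq_k^\alpha y\quad\Longleftrightarrow\quad\nu+\iota(x)\leq_k\nu+\iota(y).
\]
\end{cor}

\section{The Second Recurrence Theorem for $\leq_2$}\label{s5}

We return to both cases. Let $I$ be the component of the principal ordinal $\kappa$. Every node in $I$ is a $\kappa$-root. By Lemma \ref{node}, it is $\leq_1$-below all later points of $I$, and the nodes in $I$ form a closed class.

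Enumerate them as $\nu_\xi$ $(\xi<\theta_2)$, and put $J_\xi=J(\nu_\xi)$ and $\ell_\xi=\ell(\nu_\xi)$. These intervals partition $I$, and for $\R_2^\rho$ they are Carlson's. If $\xi+1<\theta_2$, then $\ell_\xi$ is a successor multiple of $\kappa$, by Lemma \ref{basic}(2).

\begin{dfn}\rm
In the elementary case, a {\it description} is a $\Sigma_2$ sentence in the language of $\R'$, and $m$ {\it satisfies} it if it holds in $\R'|m$. In the covering case, a description is a configuration over $\{0\}$ with marks at most $1$, and $m$ satisfies it if it is realized below $m$ in $\R'$.

A positive multiple of $\kappa$ is {\it new} if it is the least one satisfying some description. The new multiples form a set. Let $e_\eta$ $(\eta<\eta_*)$ enumerate it, and put $e_\eta=\infty$ for $\eta\geq\eta_*$.
\end{dfn}

Clearly $e_0=\kappa$. A description satisfied by a limit multiple is satisfied by all sufficiently large smaller multiples. So new multiples are successor multiples.

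\begin{lem}\label{key}
Assume $\xi<\theta_2$ is a limit and $\nu=\nu_\xi$. Let $m$ be a positive multiple of $\kappa$ such that $\nu+m'\in J_\xi$ for all multiples $m'<m$. Then $\nu\leq_2\nu+m$ iff every description satisfied by $m$ is satisfied by $\ell_\zeta$ for cofinally many $\zeta<\xi$.
\end{lem}
\pf
$(\Rightarrow)$ Fix a description satisfied by $m$, and fix $c\in[\kappa,\nu)$. Lowering $m$ if necessary, we may assume $m=m^-+\kappa$ for a multiple $m^-$.

In the elementary case, write the description as $\exists\bar y\,\psi(\bar y)$ with $\psi$ in $\Pi_1$. Let $\psi^v$ be its interpretation in $[v,\infty)$ from the parameter $v$, as in Lemma \ref{trans}. The following $\Sigma_2$ statement holds in $\R|(\nu+m)$. There are $v>c$, $y^-$, $w$ and $\bar y$ such that
\begin{itemize}
\item $v$ is $\leq_2$-minimal and is $\leq_1$-below every larger point;
\item $v\leq_2y^-<w$, and no point of $(y^-,w)$ is $\leq_1$-below $w$;
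\item $\bar y$ lies in $[v,w)$, and $\psi^v(\bar y)$.
\end{itemize}
To see this, take $v=\nu$ and $y^-=\nu+m^-$. For $w$, take the least point of a sufficiently late component of the small interval above $y^-$.

Reflect the statement to $\R|\nu$. Then $v\leq_1\nu$, so $v$ is a node $\nu_\zeta>c$, and $y^-\in J_\zeta$. The condition on $w$ gives $w\leq\nu_{\zeta+1}$, so $\bar y$ lies in $J_\zeta$. Restricting the $\Pi_1$ formula to $J_\zeta$ shows that $\ell_\zeta$ satisfies the description.

In the covering case, let $Y\subseteq m$ realize the description. Apply $(\downarrow_2)$ to $\nu+Y$, obtaining a copy $h$ above $c$. Since $h(\nu)\leq_1\nu$, the point $h(\nu)$ is a multiple of $\kappa$ in some $J_\zeta$. Multiples of $\kappa$ in $\nu+Y$ go to $\leq_2$-successors of $h(\nu)$, and hence to multiples in $J_\zeta$.

Since $\nu_{\zeta+1}\leq_1\nu$, we can reflect the rest of the range into $J_\zeta$ without moving the points already there. Points with mark $1$ are multiples of $\kappa$. Their images are $\leq_1$-below $\nu$, and so $\leq_1$-below $\nu_{\zeta+1}$. Subtracting $\nu_\zeta$ and resetting gives a realization below $\ell_\zeta$. As $c$ was arbitrary, such $\zeta$ are cofinal in $\xi$.

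\medskip
$(\Leftarrow)$ We first show $\nu\leq_1\nu+z$ by induction on $z\leq m$. The induction hypothesis gives $[\nu,\nu+z)\subseteq J_\xi$. For finite $Z\subseteq z$ containing $0$, having a copy of $Z$ over $\{0\}$ is a description. Thus $\nu+Z$ has a copy in some earlier $J_\zeta$, and hence in $\kappa$. Lemma \ref{node}(2) applies.

In the elementary case, suppose $\R|(\nu+m)\models\psi(X,\nu+Y)$, where $X\subseteq\nu$ and $0\in Y\subseteq m$. Here $\psi$ is $\Pi_1$ with $N$ quantifiers. The language is finite, so the following is a description satisfied by $m$:
\begin{quote}
There is a copy $\tilde Y$ of $Y$, containing the least point, such that the diagram of any $N$-tuple over $\tilde Y$ is one of those realized over $Y$ in $\R'|m$.
\end{quote}
Choose $\zeta<\xi$ with $X<\nu_\zeta$ such that $\ell_\zeta$ satisfies it, with witness $\tilde Y$.

We claim that $\psi(X,\nu_\zeta+\tilde Y)$ holds in $\R|\nu_{\zeta+1}$. Given a counterexample, keep its points below $\nu_\zeta$, and transfer those in $J_\zeta$ to $[\nu,\nu+m)$ by the description. A point $p<\nu_\zeta$ is $\leq_2$-below no point of either interval. It is $\leq_1$-below all points of both if $p\leq_1\nu_\zeta$, and otherwise below none. So we obtain a counterexample to $\psi(X,\nu+Y)$, which proves the claim.

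Since $\nu_{\zeta+1}\leq_1\nu$, the formula also holds in $\R|\nu$. Therefore $\nu\leq_2\nu+m$.

In the covering case, take finite $X\subseteq\nu$ and $Y\subseteq m$ with $0\in Y$. Use the description consisting of $Y$, with mark $1$ on the $\leq'_1$-predecessors of $m$. Realize it below $\ell_\zeta$, where $X<\nu_\zeta$, and translate into $J_\zeta$. This witnesses $(\downarrow_2)$, because $\nu_\zeta\leq_1\nu_{\zeta+1}\leq_1\nu$.

For $(\uparrow_2)$, let $C$ be cofinal below $\nu$ over $X$, and realize $C\setminus X$ above a node $\nu_\zeta>X$. Apart from order, the only relations required between $p\in X$ and $C\setminus X$ are instances of $\leq_1$, and any such $p$ satisfies $p\leq_1\nu+m$. The realized part has a copy in $\kappa$, and hence has copies arbitrarily high below $\nu+m$. These realize $C$.
\qed

Put $\log(\zeta+\omega^\eta)=\eta$ and $\log0=0$.

\begin{thm}\label{rec}{\bf (Second Recurrence Theorem for $\leq_2$)}
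Assume $\xi<\theta_2$ and $\eta=\log\xi$. For every positive multiple $m$ of $\kappa$,
\[
\nu_\xi+m\in J_\xi\quad\Longleftrightarrow\quad m<e_\eta .
\]
In particular, $\ell_\xi=e_\eta$ if $\xi+1<\theta_2$.
\end{thm}
\pf
Use induction on $\xi$. If $\eta=0$, then $\nu_\xi$ is a successor multiple of $\kappa$. By Lemmas \ref{basic}(5) and \ref{small} it has no proper $\leq_2$-successor, as required.

If $\eta>0$, the lengths $\ell_\zeta$ occurring cofinally below $\xi$ are the $e_{\eta'}$ with $\eta'<\eta$, and eventually no others occur. A description satisfied by $m<e_\eta$ is first satisfied by one of these. On the other hand, if $e_\eta<\infty$, it satisfies a description which none of them satisfies. Apply Lemma \ref{key} by induction on $m$.
\qed

If $\omega^{\eta_*}<\theta_2$, then $J_{\omega^{\eta_*}}$ is unbounded. So the closed class of nodes in $I$ always has a last element $\nu_\theta$. Write $J_\theta=[\nu_\theta,\nu_\theta+\tau(\kappa)]$, with $\tau(\kappa)=\infty$ if $I$ is unbounded.

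\begin{cor}\label{theta}
If $\tau(\kappa)<\kappa$, then $\theta_2=1$. Otherwise $\theta_2=\omega^\eta+1$, where $\eta$ is the order type of the set of new multiples not exceeding $\tau(\kappa)$.
\end{cor}
\pf
If $\tau(\kappa)=\infty$, the theorem gives $\theta=\omega^{\eta_*}$. Otherwise $e_{\log\theta}$ is the least multiple of $\kappa$ above $\tau(\kappa)$. Suppose some $\xi<\theta$ had $\log\xi=\log\theta$. Every finite subset of $J_\theta$ would then have a copy in $J_\xi$, and hence in $\kappa$. By Lemma \ref{node}(2), $\nu_\theta\leq_1\nu_\theta+\tau(\kappa)+1$, a contradiction. So $\theta$ is least with its logarithm.
\qed

\begin{thm}\label{new}
Every successor multiple of $\kappa$ which is an end of $\R'$ is new. In the covering case the converse holds.
\end{thm}
\pf
Let $m$ be such an end, and form $Z_m$ in $\R'$. Consider the description consisting of $Z_m\setminus\{m\}$ and a record of which of its points are $\leq_1'$-below $m$. In the elementary case, this record uses $\forall w\geq z\,(z\leq_1w)$ and its negation.

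The least multiple $m'$ satisfying the description is a successor multiple. Neither $m$ nor $m'$ has a proper $\leq_2'$-predecessor. So the witnessing copy extends to $Z_m$ by $m\mapsto m'$. Hence $m'=m$.

For the converse, suppose $Y$ realizes a description below $m$, and $p<'_1m+1$. Reflect $Y\cup\{m\}$ below $p$ over $\{0\}$. The image of $m$ is a smaller positive multiple satisfying the description. So $m$ is not new.
\qed

In the setting of Section \ref{s4}, the ordinals $\varphi(e_\eta)$ therefore enumerate the successor multiples of $\alpha$ which are ends of $\R_n^\alpha$. Write $I^\alpha_\beta$ for the components of that structure. If $t=\max I^\alpha_\beta$, the next such end after $t$ is $t+\alpha=\max I^\alpha_{\beta+\alpha}$, by Lemmas \ref{basic}(3) and \ref{ends}(1). Induction on $\eta$ gives the following, for $e_\eta<\infty$ and $\eta=\lambda+i$ with $\lambda$ a multiple of $\omega$ and $i<\omega$:
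\[
\varphi(e_\eta)=
\begin{cases}
\max I^\alpha_{\alpha\cdot\eta}&\text{if $\max I^\alpha_{\alpha\cdot\lambda}$ is a successor multiple of $\alpha$,}\\
\max I^\alpha_{\alpha\cdot(\eta+1)}&\text{otherwise.}
\end{cases}
\]
This is Carlson's formula, now for every $n$.

\section{The Stopping Theorem}\label{s6}

It remains to determine $\tau(\kappa)$. We assume $\tau(\kappa)\geq\kappa$, since otherwise $I$ is the single interval $J_0$.

\begin{dfn}\rm
A finite subset $W$ of $\R[\kappa]$ containing $0$ is {\it old} if, for some principal $\sigma<\kappa$, it has a copy over $\{0\}$ in $\R[\sigma]$ with range in $[0,\tau(\sigma)]$. Here $D_\kappa$ is read as $D_\sigma$.
\end{dfn}

\begin{thm}{\bf (Stopping Theorem)}
If $\tau(\kappa)\geq\kappa$, then $\tau(\kappa)$ is the least $x\geq\kappa$ such that $[0,x]$ has a finite subset containing $0$ which is not old. If there is no such $x$, then $\tau(\kappa)=\infty$.
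\end{thm}
\pf
For principal $\sigma$, let $\nu^\sigma$ be the last node of its component, with nodes taken relative to $\sigma$. If $\tau(\sigma)<\infty$, Lemma \ref{node}(2) provides a finite $W_\sigma\subseteq[0,\tau(\sigma)]$ containing $0$ such that $\nu^\sigma+W_\sigma$ has no copy in $\sigma$.

If $\tau(\kappa)<\infty$, then $W_\kappa$ is not old. Otherwise Theorem \ref{ort} would give a copy of $\nu^\kappa+W_\kappa$ in the component of some $\sigma<\kappa$.

It remains to show that every finite $W\subseteq\tau(\kappa)$ containing $0$ and $\kappa$ is old. Enlarge $W$ so that it contains $\kappa\delta$ and $\chi$ whenever it contains $\kappa\delta+\chi$ with $\chi<\kappa$. The set $\nu^\kappa+W$ has a copy in $\kappa$. Write $h(w)$ for the image of $\nu^\kappa+w$.

Let $a$ be the least $\leq_2$-predecessor of $h(0)$. Then $a<_2h(\kappa)$. By $(*)$ and Theorem \ref{ort}(3), $a$ is a $\sigma$-root for some principal $\sigma<\kappa$. The following hold.
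\begin{enumerate}
\item $a\leq_1h(w)$ for all $w\in W$, and $h$ sends multiples of $\kappa$ to multiples of $\sigma$ in $J(a)$.
\item The part of $W$ in any small interval has a copy in $\sigma$. Indeed, it translates into $W\cap(0,\kappa)$, which $h$ sends into $[a,h(\kappa))$.
\item $\ell(a)\leq\tau(\sigma)+1$. Otherwise $a+W_\sigma$ would be isomorphic to $\nu^\sigma+W_\sigma$ and would have a copy in $\sigma$, since $a$ is a $\sigma$-root.
\end{enumerate}

{\bf Case 1.} The covering case.

Let $Y$ be the set of points sent outside $J(a)$, and suppose it is nonempty. By item 1, it is a final segment of $W$ contained in one small interval. No block meets both $Y$ and $W\setminus Y$. By Lemma \ref{node}(1) for $a^+$, no relation $\leq_2$ leads from $W\setminus Y$ to $Y$.

Using item 2, move the image of $Y$ to a copy high below $a^+$. This preserves the relations $\leq_1$ from earlier points. The range now lies in $J(a)$. Subtract $a$ and reset. By item 3, $W$ is old.

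{\bf Case 2.} The elementary case.

Call $w\in W\setminus D_\kappa$ {\it bad} if $h(w)$ is a multiple of $\sigma$ or lies outside $J(a)$. We remove bad points while keeping item 1 and all the relations of $\R$ among the images of $W\setminus\{0\}$.

Let $w$ be the least bad point. Put $u=h(w)$ if $h(w)\in J(a)$, and $u=a^+$ otherwise. Then $u$ is a multiple of $\sigma$, $u\leq_1h(w)$, and earlier points of $W$ are sent below $u$. No earlier $p\in W\setminus D_\kappa$ has $p\leq_1'w$, since $h(p)$ lies in a small interval for $\sigma$ below $u$.

Let $Y=\{y\in W:w\leq'_1y\}$. This is an interval of $W$ inside one small interval, and it has no relation $\leq_k'$ to later points of $W$. For $p\in W$ with $0<p<w$ and for $y\in Y$, we have $p\not\leq'_2y$, and $p\leq_1'y$ iff $h(p)\leq_1u$.

By item 2, we can move the image of $Y$ to an isomorphic copy in a small interval for $\sigma$ high below $u$. By Lemma \ref{small}, this changes none of the relations to be kept. No point up to $\max Y$ is now bad.

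After finitely many steps there are no bad points. Define $g(0)=0$, and define $g(w)$ by $h(w)=a+g(w)$ for $w>0$. By Theorem \ref{ort}, $g$ embeds $W$ in $\R[\sigma]$. By item 3, $W$ is old.
\qed

For example, if $\kappa$ is the least principal ordinal with $\tau(\kappa)\geq\kappa$, then $\{0,\kappa\}$ is not old. So $\tau(\kappa)=\kappa$ and $\theta_2=\omega+1$, and the component ends with the pair $\kappa\cdot\omega<_2\kappa\cdot(\omega+1)$.

\section{An Obstruction at $\leq_3$}\label{s7}

Order reduction rests on the fact that no relation $\leq_2$ from below a $\leq_2$-minimal ordinal ends between that ordinal and one of its $\leq_2$-successors. The corresponding statement for $\leq_3$ is false.

\begin{prop}
Assume $n\geq3$. In $\R_n$ and in $\R_n^\rho$ there are $a<b<w<b'$ such that $a$ and $b$ are $\leq_3$-minimal, $a<_3w$ and $b<_3b'$.
\end{prop}
\pf
Let $\Theta>\rho$ be regular and uncountable. Expand $\R|\Theta$ by predicates for the sets $\{z:z\leq_j\Theta\}$. Unboundedly many $x<\Theta$ give elementary substructures of this expansion. For these $x$, induction on $k$ shows $x\leq_k\Theta$. In the covering case, this is because each instance of $(\downarrow_k)$ and $(\uparrow_k)$ is then an instance of elementarity. So three-element chains in $\leq_3$ exist.

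Choose $b<_3b'<_3d$ with $d$ least. By $(\downarrow_3)$ for $(b,d)$, there are $a<_3z<_2b$. The choice of $d$ makes $a$ and $b$ $\leq_3$-minimal. Since $z<_1b$, the $\leq_3$-successors of $a$ are cofinal in $z$. Since $z<_2b'$, Lemma \ref{basic}(4) makes them cofinal in $b'$. Take one of them above $b$ as $w$.
\qed

\begin{center}REFERENCES\end{center}
\begin{enumerate}
\item\label{C09} T. Carlson, {\it Patterns of resemblance of order 2}, Annals of Pure and Applied Logic 158 (2009), pp. 90--124.
\item\label{I} T. Carlson, {\it Structural Properties of $\R_2$ Part I}, arXiv:1603.02100.
\item\label{II} T. Carlson, {\it Structural Properties of $\R_2$ Part II}, arXiv:1603.02107.
\item\label{CW} T. Carlson and G. Wilken, {\it Tracking chains of $\Sigma_2$-elementarity}, Annals of Pure and Applied Logic 163 (2012), pp. 23--67.
\item\label{FV} S. Feferman and R. Vaught, {\it The first order properties of products of algebraic systems}, Fundamenta Mathematicae 47 (1959), pp. 57--103.
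\item\label{W20} G. Wilken, {\it A glimpse of $\Sigma_3$-elementarity}, in {\bf The Legacy of Kurt Sch\"utte}, Springer, 2020.
\item\label{W21} G. Wilken, {\it Pure $\Sigma_2$-elementarity beyond the core}, Annals of Pure and Applied Logic 172 (2021), 103001.
\end{enumerate}
\end{document}
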